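\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
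\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}

\title{Torsion in cohomology and Brauer groups of K3 surfaces:\\ the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrulefill

\medskip
\noindent\textbf{Abstract:}
We extend the Hindry--Ratazzi formula for the growth of torsion from abelian varieties to cohomology of any degree, wherever the integral Mumford--Tate conjecture holds. For every K3 surface over a number field we determine, unconditionally and up to a constant factor, the largest order of its Brauer group modulo constants over extensions of degree at most $d$. For K3 surfaces with complex multiplication we prove the bound $d^{2+\e}$, with a constant independent of the surface. We also prove the $\ell$-primary bound with optimal exponent for all but finitely many fibres of a one-parameter family.

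\hrulefill

\section{Introduction}

Let $X$ be a smooth projective variety over a number field $K\subset\C$, and put $G_K=\Gal(\overline K/K)$. Consider a non-zero sub-Hodge structure $V\subset H^i(X(\C),\Q(j))$ such that $V\otimes\A_f$ is stable under $G_K$. If $\Lambda\subset V$ is a lattice with $\Lambda\otimes\widehat\Z$ stable, then $V/\Lambda$ is a discrete $G_K$-module. For $V=H_1(A(\C),\Q)$, with $A$ an abelian variety, one recovers in this way the torsion points of $A$. For the transcendental part of $H^2(X(\C),\Q(1))$ one recovers the divisible part of the Brauer group $\Br(\overline X)$.

\medskip
\noindent{\bf Notation.} We write $\MT(V)$ for the Mumford--Tate group of $V$, which is connected and reductive. We always assume that it fixes no non-zero vector of $V$, and we put
\begin{equation}\label{alpha}
\alpha(V)=\max_{0\ne W\subset V}\frac{\dim W}{\dim\MT(W)},
\end{equation}
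where $W$ runs over the rational sub-Hodge structures. The symbol $a\ll b$ stands for $a\le Cb$, and $a\asymp b$ for $a\ll b\ll a$. The constant $C$ never depends on the variable field $L$ or on its degree.

\medskip
\noindent{\bf Definition.} The growth exponent of $V$ is
\[
\gamma(V)=\inf\bigl\{x>0\ \big|\ |(V/\Lambda)^{G_L}|\ll[L:K]^x\ \text{for all finite } L/K\bigr\}.
\]
A change of lattice alters $|(V/\Lambda)^{G_L}|$ by a bounded factor. So $\gamma(V)$ does not depend on $\Lambda$, and it is unchanged by a finite extension of $K$.

\medskip
\noindent{\bf Convention.} Put $G=\MT(V)$, $\Lambda_\ell=\Lambda\otimes\Z_\ell$ and $G(\Z_\ell)=G(\Q_\ell)\cap\GL(\Lambda_\ell)$. We say that $V$ satisfies the \emph{integral Mumford--Tate conjecture} if, after a finite extension of $K$, the image of $G_K$ in $\prod_\ell\GL(\Lambda_\ell)$ is a product $\prod_\ell\Gamma_\ell$, where $\Gamma_\ell$ is an open subgroup of $G(\Z_\ell)$ whose index is bounded independently of $\ell$.

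\medskip
For $V=H_1(A(\C),\Q)$, Masser \cite{masser} proved that $\gamma(V)\le\dim A$. Hindry and Ratazzi \cite{HR12} conjectured that $\gamma(V)=\alpha(V)$. They proved it for products of abelian varieties of type $\GSp$ satisfying the Mumford--Tate conjecture. Le Fourn, Lombardo and Zywina \cite{LLZ} then proved it for every abelian variety satisfying that conjecture. Our first result removes the restriction to degree one.

\begin{theo}\label{general}
If $V$ satisfies the integral Mumford--Tate conjecture, then $\gamma(V)=\alpha(V)$.
\end{theo}

\begin{cor}\label{abelian}
Let $A/K$ be an abelian variety satisfying the Mumford--Tate conjecture. Then $\gamma(V)=\alpha(V)$ for every $V$ in the cohomology of a power of $A$. In particular, if $\MT(A)=\GSp_{2g}$ with $g\ge2$, the optimal exponent for $|\Br(\overline A)^{G_L}|$ is $1-1/g$.
\end{cor}

Now let $X$ be a K3 surface. The group
\[
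B(X_L)=\Br(X_L)/\mathrm{im}\,\Br(L)
\]
is finite by a theorem of Skorobogatov and Zarhin \cite{SZ}. V\'arilly-Alvarado \cite{VA} has proposed it as the analogue of the torsion subgroup of an elliptic curve. Let $V$ be the transcendental part of $H^2(X(\C),\Q(1))$. By Zarhin \cite{zarhin}, its endomorphism algebra $E$ is a totally real field or a CM field. Put $m=\dim_EV$. In this case we need no conjecture and lose no $\e$.

\begin{theo}\label{k3}
Let $X/K$ be any K3 surface. For $d\ge3$,
\[
\max_{[L:K]\le d}|B(X_L)|\asymp
\begin{cases}
d^{2/(m-1)}&\text{if $E$ is totally real,}\\[2pt]
(d^2\log\log d)^{1/m}&\text{if $E$ is a CM field.}
\end{cases}
\]
The constants depend only on $X/K$.
\end{theo}

For example, a K3 surface of geometric Picard number one with $E=\Q$ has Brauer groups of maximal order $\asymp d^{1/10}$.

\medskip
We next let the variety vary. A K3 surface has \emph{complex multiplication} if $m=1$. Orr and Skorobogatov \cite{OS} proved that the Brauer groups of these surfaces are bounded in terms of the degree of the ground field. Explicit bounds are known for Picard number $20$ \cite{BJN} and for complex multiplication by a maximal order \cite{valloni,monnet}. We obtain the optimal exponent for all CM fields and all orders at once.

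\begin{theo}\label{cm}
For every $\e>0$ there is a constant $C(\e)$ such that
\[
|B(X)|\le C(\e)\,[L:\Q]^{2+\e}
\]
for every number field $L$ and every K3 surface $X/L$ with complex multiplication. The number $2$ cannot be lowered.
\end{theo}

In a one-parameter family, Cadoret and Tamagawa \cite{CT} bounded the $\ell$-primary torsion of abelian varieties over points of bounded degree. Cadoret and Charles \cite{CC} did the same for Brauer groups. Outside a finite set of fibres, we determine how these bounds grow with the degree.

\begin{theo}\label{family}
Let $S/K$ be a smooth geometrically connected curve and $\ell$ a prime. Let $\mathcal X\to S$ be one of the following.
\begin{enumerate}
\item An abelian scheme whose generic fibre satisfies the Mumford--Tate conjecture. Put $t(s,L)=|\mathcal X_s(L)[\ell^\infty]|$, and let $V$ be the first homology of the geometric generic fibre.
\item A smooth projective family of K3 surfaces. Put $t(s,L)=|\Br(\overline{\mathcal X}_s)[\ell^\infty]^{G_L}|$, and let $V$ be the transcendental part of $H^2(\Q(1))$ of the geometric generic fibre.
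\end{enumerate}
There is a constant $C$, and for each $d\ge1$ a finite set $Z_d\subset S(\overline K)$, such that
\[
t(s,L)\le C\,d^{\,\alpha(V)}\qquad\text{whenever } [L:K]\le d \text{ and } s\in S(L)\smallsetminus Z_d .
\]
The exponent cannot be lowered.
\end{theo}

\noindent{\bf Remark.} The two main open problems of the subject are not settled here. The conjecture of \cite{HR12} for all abelian varieties is equivalent to the Mumford--Tate conjecture \cite[Theorem 1.4]{LLZ}, of which we prove no new case. Nor do we bound $|B(X)|$ uniformly over all K3 surfaces.

\medskip
Section 2 contains the group theory. In \cite{HR12} and \cite{LLZ} the main work is to estimate the fixator of an arbitrary finite subgroup of $V/\Lambda$. We avoid this by a measuring argument of Chermak and Delgado \cite{CD}, which shows that the worst subgroup is Galois-stable. Section 3 computes $\gamma(V)$. Section 4 treats a fixed K3 surface, Section 5 complex multiplication, and Section 6 families.

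\section{Preliminaries and group lemmas}

\subsection{Reduction to stable subgroups}

Let a group $\Gamma$ act on an abelian group $M$. For a finite subgroup $H\subset M$, let $\Gamma_H$ be the subgroup fixing $H$ pointwise, and put
\[
\delta(H)=(\Gamma:\Gamma_H).
\]

\begin{lemma}\label{stable}
Suppose $M$ is finite, and let $\alpha>0$. The maximum of $f(H)=|H|\,\delta(H)^{-\alpha}$ over the subgroups of $M$ is attained at a $\Gamma$-stable subgroup.
\end{lemma}

\begin{proof}
This is the argument of \cite{CD}. We have $\Gamma_{H+H'}=\Gamma_H\cap\Gamma_{H'}$, and $\Gamma_{H\cap H'}$ contains the set $\Gamma_H\Gamma_{H'}$. Hence
\[
\delta(H+H')\,\delta(H\cap H')\le\delta(H)\,\delta(H').
\]
Since $|H+H'|\,|H\cap H'|=|H|\,|H'|$, we get $f(H+H')f(H\cap H')\ge f(H)f(H')$. So a sum of maximizing subgroups is maximizing, and there is a largest one. It is stable because $f$ is $\Gamma$-invariant.
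\end{proof}

For the rest of this section $G=\MT(V)$ and $\alpha=\alpha(V)$. If $U$ is a subrepresentation of $V$ over an extension of $\Q$, we write $G(U)$ for the image of $G$ in $\GL(U)$. Thus $G(W)=\MT(W)$ when $W$ is rational. For abelian varieties the next inequality is contained in \cite{LLZ}.

\begin{lemma}\label{slope}
Every subrepresentation $U$ of $V_\ell=V\otimes\Q_\ell$ satisfies $\dim U\le\alpha\dim G(U)$.
\end{lemma}

\begin{proof}
Embed $\Q_\ell$ in $\C$. On the subrepresentations of $V\otimes\C$, consider $\varphi(U)=\dim U-\alpha\dim G(U)$. Let $N(U)$ be the kernel of $G_\C\to G(U)$. Then $N(U+U')=N(U)\cap N(U')$ and $N(U\cap U')\supset N(U)N(U')$, so
\[
\varphi(U+U')+\varphi(U\cap U')\ge\varphi(U)+\varphi(U').
\]
As before there is a largest subrepresentation maximizing $\varphi$. It is stable under $\mathrm{Aut}(\C)$, hence defined over $\Q$. By \eqref{alpha} the maximum is therefore at most $0$.
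\end{proof}

\subsection{A counting lemma}

Let $R\subset\End(V)$ be the $\Q$-algebra spanned by $G(\Q)$. It is semisimple, because $G$ is reductive and $G(\Q)$ is Zariski dense in $G$. Fix a maximal order $\cR\subset R$. From now on we choose $\Lambda$ stable under $\cR$, except in Section 5.

Let $V_\ell=\bigoplus_jW_j$ be the isotypic decomposition. Correspondingly $\cR_\ell=\prod_j\cR_j$ and $\Lambda_\ell=\bigoplus_j\Lambda_j$, where each $\cR_j$ is a maximal order in a simple $\Q_\ell$-algebra. Put $\Gamma=G(\Z_\ell)$. Maximality gives $(R\otimes\Q_\ell)\cap\End(\Lambda_\ell)=\cR_\ell$, so $\Gamma\subset\cR_\ell$.

\begin{lemma}\label{count}
For a family $\mm=(m_j)$ of non-negative integers, put
\[
\Gamma(\mm)=\{g\in\Gamma\mid (g-1)\Lambda_j\subset\ell^{m_j}\Lambda_j\text{ for all }j\},
\qquad U_k=\bigoplus_{m_j\ge k}W_j .
\]
Then
\[
(\Gamma:\Gamma(\mm))\gg\ell^{\sum_{k\ge1}\dim G(U_k)},
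\]
with a constant independent of $\ell$ and $\mm$.
\end{lemma}

\begin{proof}
Put $\fg=\Lie(G_{\Q_\ell})\cap\End(\Lambda_\ell)$. For a sum $U$ of isotypic components, put $\Lambda_U=U\cap\Lambda_\ell$, and let $\fn(U)$ be the kernel of the restriction map $\fg\to\End(\Lambda_U)$. It is a saturated submodule of corank $\dim G(U)$. Choose $c\ge0$ such that $\ell^c$ kills the torsion of the cokernel of this map, for every $U$. Then
\begin{equation}\label{sat}
x\in\fg,\quad x\Lambda_U\subset\ell^{c+1}\Lambda_U\quad\Longrightarrow\quad x\in\fn(U)+\ell\fg .
\end{equation}

Let $\Gamma^k\subset\Gamma$ be the kernel of reduction modulo $\ell^k$. Put $a=1$ if $\ell$ is odd and $a=2$ if $\ell=2$. For $k\ge a$, the map $g\mapsto\ell^{-k}\log g$ induces an isomorphism $\Gamma^k/\Gamma^{k+1}\simeq\fg/\ell\fg$. By \eqref{sat} it sends $\Gamma^k\cap\Gamma(\mm)$ into the reduction of $\fn(U_{k+c+1})$. Multiplying the indices in the successive layers gives
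\begin{equation}\label{layers}
(\Gamma:\Gamma(\mm))\ge(\Gamma:\Gamma(\mm)\Gamma^a)\cdot\ell^{\sum_{k>a+c}\dim G(U_k)} .
\end{equation}
This proves the lemma for any finite set of primes.

Suppose now that $\ell$ is large. Fix a number field $F_0$ splitting the centre of $R$. After extension of scalars, each $U$ is the image of one of the finitely many central idempotents $e$ of $R\otimes F_0$. For each $e$, the rank of $x\mapsto ex$ on $\Lie(G)\cap\End(\Lambda)$ drops modulo only finitely many primes. So we may take $c=0$ and $a=1$.

It remains to show that the first factor in \eqref{layers} is $\gg\ell^{\dim G(U_1)}$. This factor is at least the order of the image of $\Gamma$ in $\GL(\Lambda_{U_1}/\ell\Lambda_{U_1})$. For large $\ell$, the closure $\mathcal G$ of $G$ in $\GL(\Lambda)$ is smooth over $\Z_\ell$ with connected fibres. Hence $\Gamma$ surjects onto $\mathcal G(\F_\ell)$, which has at least $(\ell-1)^{\dim G}$ elements. The subgroup scheme of $\mathcal G_{\F_\ell}$ acting trivially on $\Lambda_{U_1}/\ell\Lambda_{U_1}$ has tangent space $\fn(U_1)\otimes\F_\ell$, so its dimension is at most $\dim G-\dim G(U_1)$. It is defined by equations of bounded degree, and therefore has $\ll\ell^{\dim G-\dim G(U_1)}$ rational points. The required bound follows.
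\end{proof}

\subsection{The local inequality}

There is an integer $b\ge1$ such that
\begin{equation}\label{span}
b\,\cR_\ell\subset\Z_\ell[G(\Z_\ell)]\qquad\text{for all }\ell,
\end{equation}
where the right side is the $\Z_\ell$-span in $\End(V_\ell)$. Indeed, finitely many elements of $G(\Q)$ span $R$. For almost all $\ell$ they lie in $G(\Z_\ell)$ and span $\cR_\ell$. For each remaining $\ell$, the group $G(\Z_\ell)$ is Zariski dense, so its span has finite index in $\cR_\ell$.

\begin{prop}\label{local}
There is a constant $C$ such that, for every prime $\ell$ and every finite subgroup $H\subset V_\ell/\Lambda_\ell$,
\[
|H|\le C\,\delta(H)^{\alpha},
\]
where $\delta$ is taken relative to $\Gamma=G(\Z_\ell)$.
\end{prop}

\begin{proof}
By Lemma \ref{stable}, applied to $\ell^{-n}\Lambda_\ell/\Lambda_\ell$ for large $n$, we may suppose that $H$ is $\Gamma$-stable. By \eqref{span}, the $\cR_\ell$-module $H'=b\,\cR_\ell H$ satisfies $bH\subset H'\subset H$. Thus $|H|\le b^{\dim V}|H'|$ and $\delta(H')\le\delta(H)$. So we may suppose that $H=\bigoplus_jH_j$ is an $\cR_\ell$-module.

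The annihilator $\fa_j$ of $H_j$ is a non-zero two-sided ideal of $\cR_j$, hence a power of the radical. Let $m_j$ be the largest integer with $\fa_j\subset\ell^{m_j}\cR_j$. Then $\ell^{m_j+1}\in\fa_j$. For almost all $\ell$ the radical is $\ell\cR_j$, and then $\ell^{m_j}\in\fa_j$. Consequently
\[
|H|\ll\ell^{\sum_jm_j\dim W_j}=\ell^{\sum_{k\ge1}\dim U_k},
\]
uniformly in $\ell$. If $g\in\Gamma$ fixes $H$, then $g-1\in\prod_j\fa_j$, so $g\in\Gamma(\mm)$. Lemmas \ref{slope} and \ref{count} now give
\[
|H|\ll\ell^{\alpha\sum_k\dim G(U_k)}\ll(\Gamma:\Gamma(\mm))^\alpha\le\delta(H)^\alpha. \qedhere
\]
\end{proof}

\begin{lemma}\label{lower}
Fix $\ell$. For every real $d\ge1$ there is a finite subgroup $H\subset V_\ell/\Lambda_\ell$ with $\delta(H)\le d$ and $|H|\gg d^\alpha$.
\end{lemma}

\begin{proof}
Choose $W$ attaining the maximum in \eqref{alpha}, and let $H_n$ be the image of $\ell^{-n}(W\cap\Lambda)$. It has order $\ell^{n\dim W}$. The group $\Gamma$ acts on it through $G(W)(\Z_\ell)$. Apart from the first two, the congruence layers of this last group have order $\ell^{\dim G(W)}$. So $\delta(H_n)\ll\ell^{n\dim G(W)}=|H_n|^{1/\alpha}$. Take the largest $n$ for which this upper bound is at most $d$, or $H=0$ if there is none.
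\end{proof}

\section{Computation of the invariant $\gamma(V)$}

\begin{proof}[Proof of Theorem \ref{general}]
Extend $K$ so that the Galois image is $\prod_\ell\Gamma_\ell$, with $(G(\Z_\ell):\Gamma_\ell)\le c$ for all $\ell$. Let $H=\bigoplus_\ell H_\ell$ be a finite subgroup of $(V/\Lambda)^{G_L}$, and let $\omega$ be the number of primes dividing $|H|$. If $K(H)$ is the field of definition of the elements of $H$, then
\[
[L:K]\ge[K(H):K]=\prod_\ell(\Gamma_\ell:(\Gamma_\ell)_{H_\ell})\ge c^{-\omega}\prod_\ell\delta(H_\ell).
\]
Proposition \ref{local} gives $|H|\le(Cc^\alpha)^\omega[L:K]^\alpha$. For every $\e>0$ we have $(Cc^\alpha)^\omega\ll_\e|H|^\e$. Hence $(V/\Lambda)^{G_L}$ is finite and $\gamma(V)\le\alpha$.

Conversely, let $H$ be given by Lemma \ref{lower}. The field $K(H)$ has degree at most $\delta(H)\le d$ over $K$, and $|H|\gg d^\alpha$. Hence $\gamma(V)\ge\alpha$.
\end{proof}

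\begin{proof}[Proof of Corollary \ref{abelian}]
After a finite extension, the $\ell$-adic representations of $A$ are independent \cite{serre}. Under the Mumford--Tate conjecture their images have bounded index in $\MT(A)(\Z_\ell)$; see \cite[Th\'eor\`eme 10.1]{HR16} or \cite[Theorem A]{CM}. The Galois group acts on $V$ through the surjection $\MT(A)\to\MT(V)$. The induced map on $\ell$-adic points is open. For large $\ell$, Lang's theorem and Hensel's lemma bound the index of the image of $\MT(A)(\Z_\ell)$ in $\MT(V)(\Z_\ell)$ by the number of components of the kernel. So Theorem \ref{general} applies to $V$.

If $\MT(A)=\GSp_{2g}$, then $\Br(\overline A)=V/\Lambda$, where $V$ is the primitive part of $H^2(A(\C),\Q(1))$. This representation is irreducible of dimension $(2g+1)(g-1)$. Its Mumford--Tate group is $\mathrm{PGSp}_{2g}$, of dimension $(2g+1)g$.
\end{proof}

\section{The Brauer group of a fixed K3 surface}

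\subsection{Reduction to Galois invariants}

Let $T\subset V$ be the transcendental lattice of a K3 surface $X$. Let $T^\vee$ be its dual and put $\Delta=(T^\vee:T)$. The Kummer sequence and the unimodularity of $H^2(X(\C),\Z)$ identify $\Br(\overline X)$ with $V/T^\vee$. The following lemma is standard; its lower bound is a case of the results of Colliot-Th\'el\`ene and Skorobogatov \cite{CTS}.

\begin{lemma}\label{brauer}
There is an absolute constant $c$ such that, for every K3 surface $X$ over a number field $L$,
\[
\Delta^{-21}\,|\Br(\overline X)^{G_L}|\le|B(X)|\le c\,|\Br(\overline X)^{G_L}| .
\]
\end{lemma}

\begin{proof}
The kernel of $B(X)\to\Br(\overline X)^{G_L}$ embeds in $H^1(G_L,\Pic\overline X)$. This group has bounded order, because $\Pic\overline X$ is free of rank at most $20$ and each $\GL_n(\Z)$ has finitely many conjugacy classes of finite subgroups. This gives the upper bound.

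Multiplication by $\Delta$ on $V/T^\vee$ factors equivariantly through $V/T\subset H^2(\overline X,\Q/\Z(1))$. Every invariant class in $H^2(\overline X,\Q/\Z(1))$ comes from $X$, because $H^1(\overline X,\Q/\Z(1))=0$ and $H^3(G_L,\Q/\Z(1))=0$. So the image of $\Br(X)$ contains $\Delta\cdot\Br(\overline X)^{G_L}$. Since $\dim V\le21$, the lower bound follows.
\end{proof}

\subsection{The local inequality for large $\ell$}

Let $F$ be the maximal totally real subfield of $E$. We use two known results.
\begin{itemize}
\item (Zarhin \cite{zarhin}) The Hodge structure $V$ is simple and $G=\Res_{F/\Q}G_0$. If $E=F$, then $G_0$ is the special orthogonal group of an $E$-bilinear form on $V$, and $m\ge3$ (see also \cite{vG}). Otherwise $G_0$ is the unitary group of an $E$-hermitian form on $V$.
\item (Cadoret--Moonen \cite{CM}) After a finite extension of $K$, the image of $G_K$ is an open subgroup of $\prod_\ell G(\Z_\ell)$.
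\end{itemize}
By the first, $\alpha=\dim V/\dim G$ equals $2/(m-1)$ or $2/m$ respectively. By the second,
\begin{equation}\label{open}
[K(H):K]\le\prod_\ell\delta(H_\ell)\ll[K(H):K]
\end{equation}
for every finite subgroup $H\subset V/\Lambda$.

The double centralizer theorem gives $R=\End_E(V)$. We take for $\Lambda$ an $\cO_E$-lattice, and $\cR=\End_{\cO_E}(\Lambda)$. Call $\ell$ \emph{good} if it does not divide $2b$, is unramified in $E$, and $\Lambda_\ell$ is self-dual. A prime of $F$ is good if it lies above a good $\ell$. For an ideal $\fa$ of $\cO_F$, put $H(\fa)=\fa^{-1}\Lambda/\Lambda$.

For a good prime $\fp$ of $F$, put $\chi(\fp)=0$ if $E=F$. Otherwise put $\chi(\fp)=1$ or $-1$ according as $\fp$ is split or inert in $E$. For $m\ge3$, a special orthogonal group over $\F_q$ has $q^{m(m-1)/2}(1+O(q^{-2}))$ points. In the CM case, $G_0(\cO_F/\fp)$ has $q^{m^2}\prod_{i=1}^m(1-\chi(\fp)^iq^{-i})$ points, where $q=N\fp$. By smoothness, for all $n\ge1$,
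\begin{equation}\label{order}
\delta(H(\fp^n))=|G_0(\cO_F/\fp^n)|
=|H(\fp^n)|^{1/\alpha}\Bigl(1-\frac{\chi(\fp)}{N\fp}\Bigr)\bigl(1+O(N\fp^{-2})\bigr).
\end{equation}

\begin{lemma}\label{sharp}
Let $\ell$ be good, and put $\theta_\ell=\prod(1-N\fp^{-1})^{-1}$, the product being over the $\fp\mid\ell$ with $\chi(\fp)=1$. Every finite subgroup $H\subset V_\ell/\Lambda_\ell$ satisfies
\[
|H|^{1/\alpha}\le\bigl(1+O(\ell^{-2})\bigr)\,\theta_\ell\,\delta(H).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{stable} and \eqref{span}, we may suppose that $H$ is an $\cR_\ell$-module. Then $H=\bigoplus_\fP\fP^{-n_\fP}\Lambda/\Lambda$, where $\fP$ runs over the primes of $E$ above $\ell$. The adjoint of a unitary transformation $g$ is $g^{-1}$. So if $g\equiv1\bmod\fP^n$, then also $g\equiv1\bmod\overline\fP^{\,n}$. We can therefore enlarge $H$, without changing $\delta(H)$, to a group $H(\prod_{\fp\mid\ell}\fp^{n_\fp})$. Since $G(\Z_\ell)=\prod_{\fp\mid\ell}G_0(\cO_{F,\fp})$, the result follows from \eqref{order}.
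\end{proof}

\subsection{Proof of Theorem \ref{k3}}

By Lemma \ref{brauer} we may replace $|B(X_L)|$ by $n=|(V/\Lambda)^{G_L}|$. A finite extension of $K$ affects only the constants.

\emph{Upper bound.} Apply Lemma \ref{sharp} at the good primes and Proposition \ref{local} at the finitely many others. With \eqref{open}, this gives
\[
n^{1/\alpha}\ll d\prod_{\ell\mid n,\ \ell\text{ good}}\theta_\ell .
\]
If $E=F$, every $\theta_\ell$ equals $1$ and we are done. If $E$ is a CM field, Mertens' theorem for $E$ gives
\begin{equation}\label{mertens}
\prod_{\chi(\fp)=1,\ N\fp\le y}(1-N\fp^{-1})^{-1}\asymp(\log y)^{1/2}.
\end{equation}
We may suppose $n$ large. The primes $\ell\mid n$ with $\ell>\log n$ contribute a bounded factor to $\prod\theta_\ell$, and so do the primes $\fp$ of degree greater than one. Hence $n^{m/2}\ll d(\log\log n)^{1/2}$. This implies $\log\log n\ll\log\log d$, and then $n\ll(d^2\log\log d)^{1/m}$.

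\emph{Lower bound.} If $E=F$, use Lemma \ref{lower}. If $E$ is a CM field, we use a product of small split primes, as Breuer \cite{breuer} does for elliptic curves. Let $\fa_0$ be the product of the good split primes of norm at most $y=(\log d)^{1/2}$, and fix a good inert prime $\fp_0$. For $k\ge0$, put $H^{(k)}=H(\fa_0\fp_0^k)$ and $D_k=\prod_\ell\delta(H^{(k)}_\ell)$. By \eqref{order} and \eqref{mertens},
\[
D_k\asymp|H^{(k)}|^{m/2}(\log\log d)^{-1/2}.
\]
Since $\log N\fa_0\ll y$, we have $D_0\le d$ for large $d$. The ratios $D_{k+1}/D_k$ are bounded, so the largest $k$ with $D_k\le d$ satisfies $D_k\asymp d$. By \eqref{open}, the field $L=K(H^{(k)})$ has degree at most $d$ over $K$. For this field, $n\ge|H^{(k)}|\gg(d^2\log\log d)^{1/m}$. \hfill$\Box$

\section{K3 surfaces with complex multiplication}

We prove Theorem \ref{cm}. The exponent cannot be lowered, by Theorem \ref{k3} with $m=1$. For the upper bound we must allow $E$ and the lattice to vary. All constants in this section depend only on $\e$.

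\subsection{The Galois image}

Here $V$ has dimension one over the CM field $E$, and $[E:\Q]\le20$. Embed $L$ in $\C$. After an extension of bounded degree, $L$ contains the normal closure of $E$. Put $d=[L:\Q]$ and $\Lambda=T^\vee$. By Lemma \ref{brauer} it suffices to bound $|(V/\Lambda)^{G_L}|$.

Let $U$ be the $\Q$-torus of elements $u$ of $E^\times$ with $u\bar u=1$. We use the main theorem of complex multiplication for K3 surfaces, due to Rizov \cite{rizov}; see also \cite{valloni}. It says that if $\sigma\in G_L$ and $s\in\A_{E,f}^\times$ have the same image in $\Gal(E^{\mathrm{ab}}/E)$, then $\sigma$ acts on $V\otimes\A_f$ by an element of $U(\Q)\cdot(s/\bar s)^{\pm1}$. The sign is fixed by conventions and plays no role.

Let $\Gamma\subset U(\A_f)$ be the image of $G_L$. The map $s\mapsto s/\bar s$ is onto $U(\A_f)$ by Hilbert's Theorem 90. Hence
\begin{equation}\label{index}
(U(\A_f):U(\Q)\Gamma)\le[L:E]\le d .
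\end{equation}
The group $\Gamma$ lies in the maximal compact subgroup $U^c=U(\A_f)\cap\widehat\cO_E^\times$. The group $U(\Q)\cap U^c$ consists of the roots of unity of $E$, so it has bounded order. By \eqref{index}, $\Gamma$ is open in $U^c$. Therefore the elements $u-1$, for $u\in\Gamma$, generate an open ideal $I\widehat\cO_E$, where $I$ is a non-zero ideal of $\cO_E$.

\begin{lemma}\label{norm}
We have $|(V/\Lambda)^\Gamma|\le NI$, whether or not $\Lambda$ is an $\cO_E$-module.
\end{lemma}

\begin{proof}
We work at one prime $\ell$. Let $\cO$ be the ring of integers of a finite unramified extension of $\Q_\ell$ whose residue field has more than $20$ elements. The ring $\cO_E\otimes\cO$ is a product of at most $20$ discrete valuation rings. Let $J$ be the $\cO$-span of the elements $u_\ell-1$, for $u\in\Gamma$. It generates the ideal $I\otimes\cO$.

For each maximal ideal $\mathfrak m$ of $\cO_E\otimes\cO$, the submodule $J\cap\mathfrak m(I\otimes\cO)$ of $J$ is proper and contains $\ell J$. A vector space over a field with more than $20$ elements is not a union of $20$ proper subspaces. So a single element $x\in J$ generates $I\otimes\cO$.

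This $x$ preserves $\Lambda\otimes\cO$ and kills $(V_\ell/\Lambda_\ell)^\Gamma\otimes\cO$. The length of the latter module is thus at most the valuation of $\det x$. Since $\dim_EV=1$, this valuation is $v_\ell(NI)$.
\end{proof}

\subsection{A class number estimate}

Put $U(I)=\{u\in U^c\mid u\equiv1\bmod I\}$, which contains $\Gamma$, and put $h_U=(U(\A_f):U(\Q)U^c)$. By \eqref{index},
\begin{equation}\label{hu}
h_U\cdot(U^c:U(I))\ll d .
\end{equation}
Let $d_E$ and $d_F$ be the absolute discriminants, and let $\fD$ be the different of $E/F$. Thus $N\fD=d_E/d_F^2$.

\begin{lemma}\label{classno}
We have $h_U\gg d_E^{-\e}(d_E/d_F)^{1/2}$ and $(U^c:U(I))\gg NI^{1/2-\e}\,N\fD^{-1/2}$.
\end{lemma}

\begin{proof}
The map $s\mapsto s/\bar s$ identifies $U(\A_f)/U(\Q)U^c$ with the class group of $E$ modulo the classes of conjugation-invariant ideals. These ideals are generated by the ideals of $F$ and by the $t$ primes ramified in $E/F$. So $h_U\ge h_E/(2^th_F)$, where $2^t\ll d_E^{\e}$. The regulators of $E$ and $F$ have bounded ratio. The Brauer--Siegel theorem in bounded degree now gives the first estimate.

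For the second, the same map shows that $(U^c:U(I))$ is at least the index in $\widehat\cO_E^\times$ of the subgroup $\{s\mid s-\bar s\in I\widehat\cO_E\}$. Let $\fp$ be a prime of $F$ lying below a divisor of $I$. Write $\cO_{E,\fp}=\cO_{F,\fp}\oplus\cO_{F,\fp}\theta$, so that $\theta-\bar\theta$ generates $\fD_\fp$. If $s=x+y\theta$ and $s-\bar s\in I_\fp$, then taking norms gives
\[
|y|_\fp\le(N\fD_\fp/NI_\fp)^{1/2}.
\]
Such $s$ therefore occupy at most this proportion of $\cO_{E,\fp}$. The units occupy a proportion at least $1/4$. So the local index is at least $\frac14(NI_\fp/N\fD_\fp)^{1/2}$. Multiply over the $r$ primes $\fp$ concerned, and use $4^r\ll NI^\e$.
\end{proof}

Since $d_F\le d_E^{1/2}$, the first estimate and \eqref{hu} give $d_E\ll d^5$. Since $d_E/d_F\ge N\fD$, the two estimates together give
\[
NI^{1/2-\e}\ll d\cdot d_E^{\e}\ll d^{1+5\e}.
\]
By Lemma \ref{norm}, and after renaming $\e$, we obtain $|(V/\Lambda)^{G_L}|\ll d^{2+\e}$. This proves Theorem \ref{cm}. \hfill$\Box$

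\medskip
\noindent{\bf Remark.} Because it uses the Brauer--Siegel theorem, the proof gives no effective value of $C(\e)$.

\section{One-parameter families}

We prove Theorem \ref{family}. The passage from expansion to gonality, and from there to points of bounded degree, follows Ellenberg, Hall and Kowalski \cite{EHK}. Proposition \ref{local} supplies the exponent. We use the following results.
\begin{itemize}
\item (Salehi Golsefidy \cite{SG}) Take a finitely generated subgroup of $\GL_n(\Z)$ whose Zariski closure has perfect identity component. Its Cayley graphs modulo $\ell^k$, for $k\ge1$ and a fixed finite generating set, have a uniform spectral gap.
\item (\cite[Theorem 8]{EHK}) Take a collection of connected \'etale covers of a fixed complex curve whose Schreier graphs have a uniform spectral gap. Their gonality is at least a fixed positive multiple of their degree.
\item (Frey \cite{frey}, using Faltings) A geometrically connected curve over a number field with infinitely many points of degree at most $e$ has gonality at most $2e$.
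\end{itemize}

The generic fibre satisfies the Mumford--Tate conjecture in both cases of the theorem. For K3 surfaces this is due to Tankeev and Andr\'e; see \cite{CM}. We may replace $S$ by a finite \'etale cover and $K$ by its field of constants. We may therefore assume that the monodromy preserves a lattice $\Lambda$ as in Section 2, and that the image $\Pi$ of $\pi_1(S)$ in $\GL(\Lambda_\ell)$ is an open subgroup of $G(\Z_\ell)$. Put $M=V_\ell/\Lambda_\ell$. A point $s\in S(L)$ gives a homomorphism $G_L\to\Pi$, defined up to conjugacy, and hence a $G_L$-module $M_s$. We first bound $|M_s^{G_L}|$.

For a finite subgroup $H\subset M$, let $S_H\to S$ be the connected \'etale cover defined by $\Pi_H$. Let $K_H$ be its field of constants, and let $n_H$ be its degree over $S\otimes K_H$. By Proposition \ref{local},
\[
[K_H:K]\,n_H=(\Pi:\Pi_H)\gg|H|^{1/\alpha}.
\]
The Zariski closure of the topological monodromy group has semisimple identity component \cite[4.2.9]{deligne}. So the first two results apply, and the geometric gonality of $S_H/K_H$ is $\gg n_H$.

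Suppose that $S_H$ has infinitely many points of degree at most $d$ over $K$. These points have degree at most $d/[K_H:K]$ over $K_H$. The third result gives $n_H\ll d/[K_H:K]$. Hence
\begin{equation}\label{infinite}
|H|\le Cd^\alpha
\end{equation}
for a constant $C\ge1$ independent of $H$ and $d$.

Only finitely many subgroups $H\subset M$ satisfy $Cd^\alpha<|H|\le\ell Cd^\alpha$. By \eqref{infinite}, each of the corresponding curves $S_H$ has finitely many points of degree at most $d$. Let $Z_d$ be the union of their images in $S(\overline K)$. Suppose that $[L:K]\le d$ and $|M_s^{G_L}|>Cd^\alpha$. Then $M_s^{G_L}$ contains one of these subgroups $H$. So $s$ lifts to $S_H(L)$, and $s\in Z_d$.

For an abelian scheme, $t(s,L)\asymp|M_s^{G_L}|$, and the upper bound is proved. For K3 surfaces the same comparison holds unless the geometric Picard number jumps at $s$. If it jumps, then $V$ contains a non-zero divisor class of $\overline{\mathcal X}_s$. This class is fixed over an extension $L'/L$ of degree at most an absolute constant $c$. Then $M_s^{G_{L'}}$ is infinite, so $s\in Z_{cd}$. It therefore suffices to replace $Z_d$ by $Z_d\cup Z_{cd}$.

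Finally, choose $d_0$ such that $S$ has infinitely many points $s$ of degree at most $d_0$. For $d\ge d_0$, take $H$ as in Lemma \ref{lower}, with $d/d_0$ in place of $d$. Each such $s$ lifts to $S_H$ over a field $L$ with $[L:K]\le d$, and then $|M_s^{G_L}|\ge|H|\gg d^\alpha$. In the K3 case only finitely many of these $s$ have a Picard jump. So the exponent cannot be lowered. \hfill$\Box$

\end{document}
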